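\documentclass{amsart}
\usepackage{amssymb}
\usepackage[linktocpage=true]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\e}{\varepsilon}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\begin{document}

\title[Density of strange nonchaotic attractors]{Density of strange nonchaotic attractors for a class of smooth quasiperiodically forced quadratic maps}
\author{Claude}
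\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Viana's theorem on robust non-uniform expansion fails when the expanding base is replaced by a rotation. For any \emph{Diophantine} frequency, a forced quadratic map whose critical circle meets a preimage of the repelling invariant curve is a $C^\infty$ limit of maps with a superattracting strange nonchaotic attractor. For any irrational frequency, a generic map of this kind has non-positive lower Lyapunov exponent at almost every point in the fibrewise closure of those preimages.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\T=\R/\Z$, and consider the skew products of $\T\times\R$ given by
\begin{equation}\label{map}
F_b(\theta,x)=(\theta+\alpha,f_\theta(x)),\qquad f_\theta(x)=b(\theta)-x^2 .
\end{equation}
The frequency $\alpha$ is always irrational, and $b\in C^\infty(\T,\R)$ is called the \emph{forcing}. We write $F_b^n(\theta,x)=(\theta+n\alpha,f^n_\theta(x))$. The images of the critical circle $\T\times\{0\}$ are described by $c_n(\theta)=f^n_\theta(0)$, and the lower fibre Lyapunov exponent is
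$$
\lambda(\theta,x)=\liminf_{n\to\infty}\frac1n\log|Df^n_\theta(x)|.
$$

We work in the class $\CB$ of forcings with the following two properties.
\begin{itemize}
\item The number $\beta=\max b$ satisfies $\beta<2$ and $\beta^2-\beta<\min b$.
\item There is a continuous $P:\T\to(\frac45,\frac{11}{10})$ with
\begin{equation}\label{curve}
b(\theta)=P(\theta+\alpha)+P(\theta)^2 .
\end{equation}
\end{itemize}
The first says that every $f_\theta$ maps $I=[-\beta,\beta]$ into itself, with Lipschitz constant at most $4$. The second says that the graph of $P$ is a repelling invariant curve. The class $\CB$ is $C^0$-open. It contains every constant in $(\frac32,2)$ and every smooth $b$ with $\frac74<b<\frac{19}{10}$; see Section~\ref{s.curve}.

\subsection{Statement of the main result and earlier work}

We call $b\in\CB$ \emph{active} if some critical orbit lands on the repelling curve, that is, if
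$$
c_n(\theta)=P(\theta+n\alpha)\quad\text{for some }\theta\in\T\text{ and }n\ge1 .
$$
If the difference of the two sides changes sign, then a whole $C^0$-neighbourhood of $b$ is active.

\begin{defi}\label{d.sna}
A \emph{superattracting strange nonchaotic attractor} of $F_b$ is a measurable function $\varphi:\T\to I$, with $f_\theta(\varphi(\theta))=\varphi(\theta+\alpha)$ almost everywhere, such that:
\begin{itemize}
\item on no interval does $\varphi$ agree almost everywhere with a continuous function;
\item for almost every $\theta$ and all $x$ in a neighbourhood of $\varphi(\theta)$,
$$
f^n_\theta(x)-\varphi(\theta+n\alpha)\to0\qquad\text{and}\qquad\lambda(\theta,x)=-\infty .
$$
\end{itemize}
\end{defi}

Such an attractor has a basin of positive Lebesgue measure. Recall that $\alpha$ is \emph{Diophantine} if, for some $\gamma>0$ and $\tau\ge1$,
\begin{equation}\label{dc}
\|j\alpha\|:=\dist(j\alpha,\Z)\ge\gamma j^{-\tau}\quad\text{for all }j\ge1 .
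\end{equation}

\begin{thma}[Main Theorem]
Let $\alpha$ be Diophantine. Every active $b\in\CB$ is a $C^\infty$ limit of forcings for which \eqref{map} has a superattracting strange nonchaotic attractor.
\end{thma}

The theorem should be compared with that of Viana \cite{V}. He considered the maps
\begin{equation}\label{viana}
(\theta,x)\mapsto(d\theta,\ a+\e\sin2\pi\theta-x^2),
\end{equation}
where $d\ge16$ and $0$ is strictly preperiodic for $x\mapsto a-x^2$. For small $\e>0$ he proved that the fibre exponent is positive almost everywhere, and that this persists under all $C^3$-small perturbations. The unforced family behaves differently, since attracting cycles are dense in it \cite{GS,Ly}.

Much work has gone into weakening the hypotheses in \eqref{viana}. Buzzi--Sester--Tsujii \cite{BST} reached $d=2$. Huang--Shen \cite{HS} replaced the sine by any non-constant analytic function, with persistence under $C^\infty$-small perturbations. Schnellmann \cite{Sc} and Gao--Shen \cite{GaS} treated non-uniformly expanding bases. Ara\'ujo--Solano \cite{AS} allowed an essentially arbitrary base, and constructed absolutely continuous invariant measures under the \emph{assumption} of a positive fibre exponent.

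All the positivity results just listed use expansion in the base, and to our knowledge it was open whether Viana's theorem holds over a rotation. A Diophantine rotation looks favourable: there are no periodic orbits, and the critical circle can only recur slowly. Theorem~A shows that the answer is nevertheless negative.

\begin{corollary}\label{c.viana}
Let $a\in(1.89,1.9)$ be a parameter for which the fourth iterate of $0$ under $x\mapsto a-x^2$ is the positive fixed point. Let $h$ be smooth and non-constant with zero mean, for instance $h(\theta)=\sin2\pi\theta$. For all small $\e>0$, a neighbourhood of $a+\e h$ consists of active forcings. If $\alpha$ is Diophantine, then for a $C^\infty$-dense set of forcings in this neighbourhood, $\lambda=-\infty$ on a set of positive measure.
\end{corollary}

Strange nonchaotic attractors were introduced in \cite{GOPY}. Their existence is known for several classes with monotone fibre maps, see e.g.\ \cite{K2,Ja}. For forced quadratic maps they are observed numerically near the onset of chaos \cite{PMR}. The closest rigorous result we know is due to Bjerkl\"ov \cite{Bj}; see also \cite{OT}. There the forcing has narrow peaks, the map contracts away from the peaks, and a parameter is tuned so that a critical orbit lands on a repelling curve. Theorem~A needs no contraction and no special shape, and it gives density inside the chaotic regime.

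\subsection{Idea of the proof}

For a set $K\subset\T$ and $\theta\in K$, let $\nu(\theta)\ge1$ be the first return time of $\theta$ to $K$ under the rotation. Theorem~A will be deduced from the following statement.

\begin{thmb}
Let $\alpha$ be Diophantine, let $r\ge1$, and let $b_0\in\CB$ be active. There are forcings $b\in\CB$ arbitrarily $C^r$-close to $b_0$, each with a compact set $K\subset\T$ of positive measure, such that:
\begin{enumerate}
\item $c_{\nu(\theta)}(\theta)=0$ for almost every $\theta\in K$;
\item for some $n$, the essential infimum of $|c_n(\theta)-P(\theta+n\alpha)|$ over $K$ is zero.
\end{enumerate}
\end{thmb}

Thus $K\times\{0\}$ takes the place of a periodic critical point. There are three steps.

First we make the critical circle land on $P$ over a whole interval $J$. We start from two phases at which it lands on $P$, and put them in resonance, so that the orbit of the first arrives at the second. Near the second phase, the preimages of $P$ form a parabola with a vertical tangent. Pulling this parabola back raises the order of contact at the first phase by one. Raising the order of a tangency by an arbitrarily small perturbation is an idea of Gonchenko--Turaev--Shilnikov \cite{GTS}, who used it for homoclinic tangencies. Resonance between two critical phases is the device that opens spectral gaps for Schr\"odinger cocycles in \cite{Si,WZ}, and flat contact was used in \cite{WY} to lower the Lyapunov exponent of such cocycles.

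Next, a perturbation of size $e^{-cm}$ sends the critical orbits over $J$ back to the critical circle at any prescribed large time $m$. We may prescribe different times on different parts of $J$, provided that these parts are polynomially far apart.

Finally, we construct a Cantor set $K\subset J$ of positive measure whose first return time is locally constant in this quantitative sense. All changes of the prescribed time then take place in gaps of $K$. Only this step uses \eqref{dc}.

\subsection{Other frequencies and further comments}

Let $Z_\theta$ be the set of $x\in I$ such that $f^n_\theta(x)=P(\theta+n\alpha)$ for some $n\ge0$, and put
$$
\CJ=\{(\theta,x):x\in\overline{Z_\theta}\}.
$$
If almost every fibre has the property that each of its subintervals eventually meets $P$, then $\CJ$ has full measure in $\T\times I$. Let $\CA$ be the interior, in $C^\infty(\T)$, of the set of active forcings.

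\begin{thmc}
For every irrational $\alpha$ there is a residual set $\CR\subset\CA$ with the following properties.
\begin{enumerate}
\item If $b\in\CR$, then $\lambda\le0$ almost everywhere on $\CJ$.
\item Let $a\in(\frac32,2)$ be such that $x\mapsto a-x^2$ is topologically exact on $[a-a^2,a]$. For each $\chi>0$ there is $\e>0$ such that, if $b\in\CR$ and $\sup|b-a|<\e$, then $\lambda\le\chi$ almost everywhere on $\T\times I$.
\end{enumerate}
\end{thmc}

Part (2) applies to the parameter of Corollary~\ref{c.viana}, for which the unforced map has a positive exponent almost everywhere. Under generic small active forcing this exponent collapses.

We do not prove that the basin in Theorem~A has full measure. Nor do we treat analytic perturbations, or forcings that are typical in a measure-theoretic sense.

\subsection{Organization of the paper}

Section~\ref{s.prelim} contains estimates near the repelling curve and describes the perturbations that we use. Section~\ref{s.proof} carries out the three steps and proves Theorems B and A. Corollary~\ref{c.viana} and Theorem~C are proved in Appendix~\ref{s.app}.

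\section{Preliminaries}\label{s.prelim}

The letters $C$ and $c$ denote positive constants whose values may change. We write $u\asymp v$ for $cv\le u\le Cv$, and $\|g\|_{C^r}=\max_{k\le r}\|g^{(k)}\|_\infty$. Both $|\cdot|$ and $\Leb$ denote Lebesgue measure.

\subsection{The repelling curve}\label{s.curve}

Since $P>\frac45$, the solution of \eqref{curve} is unique, and the linearized operator $u\mapsto u(\cdot+\alpha)+2Pu$ is invertible on $C^0(\T)$. By the implicit function theorem, $\CB$ is $C^0$-open and $P$ depends smoothly on $b$ in the $C^0$ norm. Applying this to the translates $b(\cdot+t)$ shows that $P$ is smooth. If $\frac74<b<\frac{19}{10}$, then $P$ is the fixed point of the contraction $Q\mapsto\sqrt{b-Q(\cdot+\alpha)}$ of $C^0(\T,[\frac45,\frac{11}{10}])$.

We pull points near $0$ back along the positive branch. For $m\ge1$, $p=(p_0,\dots,p_m)$ and $z$, set
$$
x_m=z,\qquad x_j=\sqrt{p_j^2+p_{j+1}-x_{j+1}}\quad(0\le j<m),\qquad H_m(p,z)=x_0-p_0 ,
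$$
and define
$$
Y_m(\theta,z)=H_m\bigl(P(\theta),\dots,P(\theta+m\alpha),z\bigr).
$$
By \eqref{curve},
\begin{equation}\label{pull}
f^m_\theta\bigl(P(\theta)+Y_m(\theta,z)\bigr)=z ,
\end{equation}
and this orbit is positive before time $m$.

\begin{lemma}\label{l.pull}
There are $\kappa\in(0,1)$ and $\sigma>0$ such that, for $p\in[\frac45,\frac{11}{10}]^{m+1}$, $|z|\le\sigma$ and $k\ge0$,
\begin{gather}
|H_m|\le\kappa^m,\qquad\|D^kH_m\|\le C_k\kappa^m,\label{abs}\\
\|D^kH_m\|\le C_km^k|H_m|,\qquad|\partial_zH_m|\asymp|H_m|,\qquad(-1)^{m+1}H_m>0 .\label{rel}
\end{gather}
Here $\|D^kH_m\|$ is the norm of a multilinear form with respect to the maximum norm, and the constants do not depend on $m$.
\end{lemma}

\begin{proof}
Take $2\sigma=10^{-3}$, and let $(p,z)$ be complex, within distance $2\sigma$ of $[\frac45,\frac{11}{10}]^{m+1}\times\{0\}$ in the maximum norm. Put $y_j=x_j-p_j$. Then
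$$
x_j=\sqrt{p_j^2-y_{j+1}},\qquad y_j=-\frac{y_{j+1}}{p_j+x_j}.
$$
Since $y_m=z-p_m$, a direct computation gives $|y_{m-1}|<0.55$. If $|y_{j+1}|<0.55$, then $\operatorname{Re}x_j>0.29$ and $\operatorname{Re}(p_j+x_j)>1.08$. By induction, $H_m$ is holomorphic on this domain and $|y_j|\le\kappa^{m-j}$ for $j<m$, with $\kappa=0.93$. Cauchy's estimates on balls of the maximum norm give \eqref{abs}.

The function
$$
\log\bigl((-1)^{m+1}H_m\bigr)=\log(-y_m)-\sum_{j<m}\log(p_j+x_j)
$$
is holomorphic and bounded by $Cm$. Its derivatives of each fixed order are therefore $O(m)$, which gives the first and last claims in \eqref{rel}. Finally, $\partial_zH_m=\prod_{j<m}(-2x_j)^{-1}$, so at real points
$$
\frac{|\partial_zH_m|}{|H_m|}=\frac1{|y_m|}\prod_{j<m}\Bigl(1-\frac{y_j}{2x_j}\Bigr).
$$
Each factor exceeds $\frac12$ and $\sum|y_j|\le C$, so this ratio is $\asymp1$.
\end{proof}

\subsection{Connections and local perturbations}

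\begin{defi}
A phase $\theta_0$ is a \emph{connection of length $n$} if $c_n(\theta_0)=P(\theta_0+n\alpha)$ and $c_j(\theta_0)\ne0$ for $0<j<n$.
\end{defi}

For such a phase there is a unique smooth germ $X(\theta,y)$ at $(\theta_0,0)$ with
\begin{equation}\label{X}
f^{n-1}_{\theta+\alpha}(X(\theta,y))=P(\theta+n\alpha)+y,\qquad X(\theta_0,0)=b(\theta_0),
\end{equation}
and $\partial_yX\neq0$. We call $D(\theta)=b(\theta)-X(\theta,0)$ the \emph{defect}. Near $\theta_0$ it is a non-vanishing multiple of $c_n-P(\cdot+n\alpha)$. The \emph{order} of the connection is the order of vanishing of $D$ at $\theta_0$, and a connection of order one is \emph{simple}.

It is convenient to perturb $P$ and to recover $b$ from \eqref{curve}. For a small smooth $g$, put
$$
P_g=\sqrt{P^2+g},\qquad b_g=P_g(\cdot+\alpha)+P_g^2 .
$$
We refer to this operation as \emph{adding $g$}. Clearly $b_g\to b$ in $C^r$ as $g\to0$ in $C^r$. The function $X(\theta,\cdot)$ involves only the values $P(\theta+j\alpha)$ with $1\le j\le n$. Hence:
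\begin{equation}\label{local}
\begin{gathered}
\text{if }\theta+j\alpha\notin\supp g\text{ for }1\le j\le n,\text{ then adding $g$ leaves }X(\theta,\cdot)\\
\text{unchanged, and adds $g(\theta)$ to both $b(\theta)$ and $D(\theta)$.}
\end{gathered}
\end{equation}
In particular, a connection $\theta_0$ can be made simple by adding a small multiple of $\theta-\theta_0$, cut off to a small neighbourhood of $\theta_0$.

\section{Proof of the Main Theorem}\label{s.proof}

We fix $r\ge1$. A \emph{small perturbation} means an arbitrarily $C^r$-small change of the forcing. After each one we keep the names $b$ and $P$. Let $\psi$ be a smooth function equal to $1$ on $[-\frac12,\frac12]$ and supported in $(-1,1)$. In Sections \ref{s.flat} and \ref{s.steer}, $\alpha$ is any irrational number.

\subsection{An interval of connections}\label{s.flat}

Call $(\theta_0,\theta_1)$ a \emph{$k$-pair} if $\theta_0$ is a connection of some length $n$ and of order at least $k$, $\theta_1$ is a simple connection, and $\theta_1\ne\theta_0+j\alpha$ for $0\le j\le n$.

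\begin{lemma}\label{l.start}
If $b$ is active, then a small perturbation of $b$ has a $1$-pair.
\end{lemma}

\begin{proof}
Suppose that $c_n(\theta)=P(\theta+n\alpha)$, and let $j<n$ be the last time with $c_j(\theta)=0$. Then $\theta+j\alpha$ is a connection of length $n-j$. So there is a connection $\omega$. Let $n$ be its least length, and make it simple; this does not change its orbit.

The function $c_n-P(\cdot+n\alpha)$ on the circle now has a simple zero at $\omega$, so it has another zero $\theta'$. As above we obtain a connection $\omega'=\theta'+j\alpha$ of length $n-j$, and $\omega'\ne\omega$ by the minimality of $n$.

At most one of $\omega,\omega'$ lies in the forward orbit of the other. Name them $\theta_0,\theta_1$ so that $\theta_1$ is not in the forward orbit of $\theta_0$. By \eqref{local} we can make $\theta_1$ simple without affecting $\theta_0$.
\end{proof}

\begin{lemma}\label{l.raise}
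If $b$ has a $k$-pair, $k\ge1$, then a small perturbation of $b$ has a $(k+1)$-pair.
\end{lemma}

\begin{proof}
Let $n,X,D$ belong to $\theta_0$, and let $n_1,X_1,D_1$ belong to $\theta_1$. We may assume that $D^{(k)}(\theta_0)\neq0$. Let $N\to\infty$ along the denominators of the convergents of $\alpha$, so that
\begin{equation}\label{sep}
\|j\alpha\|>\frac1{2N}\quad\text{for }0<j<N .
\end{equation}
All constants below are independent of $N$.

\smallskip
\emph{Step 1: resonance.} By minimality of the rotation we can choose $m\in[\frac N3,\frac N2]$ so that
$$
\omega:=\theta_0+(n+m)\alpha\longrightarrow\theta_1 .
$$
Fix $w>0$ so small that the closed $w$-neighbourhood of $\theta_1$ contains none of the points $\theta_0+j\alpha$, $0\le j\le n$, and $\theta_1+j\alpha$, $1\le j\le n_1$. Add $-D_1(\omega)\psi((\theta-\theta_1)/w)$, which tends to zero in $C^\infty$. By \eqref{local}, $X$ and $D$ are unchanged on a fixed neighbourhood of $\theta_0$. The new $D_1$ vanishes at $\omega$, and $v=D_1'(\omega)$ satisfies $|v|\asymp1$.

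\smallskip
\emph{Step 2: pulling back the parabola.} Put
$$
\mu=|Y_m(\theta_0+n\alpha,0)|\in(0,\kappa^m],\qquad t_m=\mu^{1/(2k)} .
$$
For $0<|t|\le t_m$ with $vt>0$, and for a sign to be chosen later, let
$$
z(t)=\pm\sqrt{D_1(\omega+t)} .
$$
Then $f_{\omega+t}(z(t))=X_1(\omega+t,0)$. Also $|z^{(i)}(t)|\asymp|t|^{1/2-i}$ for $0\le i\le k$, and each $z^{(i)}$ has constant sign. Define
$$
G(t,z)=X\bigl(\theta_0+t,\,Y_m(\theta_0+n\alpha+t,z)\bigr)-X(\theta_0+t,0),\qquad W(t)=G(t,z(t)).
$$
By \eqref{pull} and \eqref{X}, the point $X(\theta_0+t,0)+W(t)$ over the phase $\theta_0+t+\alpha$ lands on $P$ after $n+m+n_1-1$ iterates, and it does not meet the critical circle on the way.

By \eqref{rel}, on the square $|t|,|z|\le1/m$ we have $|Y_m|\asymp\mu$ and $|\partial_zG|\asymp\mu$, and all derivatives of $G$ of order at most $k$ are $O(m^k\mu)$. Since $t_m$ is exponentially small, $(t,z(t))$ lies in this square.

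By the chain rule, $W^{(i)}$ is a sum of terms
$$
\partial_t^s\partial_z^lG\cdot z^{(i_1)}\cdots z^{(i_l)},\qquad s+i_1+\dots+i_l=i .
$$
Such a term is $O(m^k\mu|t|^{s+l/2-i})$, and $s+l/2\ge1$ unless $(s,l)=(0,1)$. Therefore
$$
W^{(i)}(t)=\partial_zG\cdot z^{(i)}(t)+O(m^k\mu|t|^{1-i}),\qquad1\le i\le k .
$$
As $m^kt_m^{1/2}\to0$, the first term dominates, and
\begin{equation}\label{W}
|W(t)|\le C\mu,\qquad|W^{(i)}(t)|\asymp\mu|t|^{1/2-i}\quad(1\le i\le k).
\end{equation}

Choose the sign of $z$ so that $W^{(k)}$ has the sign of $D^{(k)}(\theta_0)$. By \eqref{W}, $|W^{(k)}(t)|$ tends to infinity as $t\to0$, and it is $O(\mu^{1/2})$ at $|t|=t_m$. So there is $t_*$ with $0<|t_*|<t_m$ and
$$
W^{(k)}(t_*)=D^{(k)}(\theta_0+t_*).
$$
At this point $\mu|t_*|^{1/2-k}\le C$. Hence \eqref{W} gives $W^{(i)}(t_*)=O(t_m)$ for $0\le i<k$. The same bound holds for $D^{(i)}(\theta_0+t_*)$, because $\theta_0$ has order $k$. Thus the Taylor polynomial $Q$ of degree $k-1$ of $D(\theta_0+t)-W(t)$ at $t_*$ has coefficients $O(t_m)$.

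\smallskip
\emph{Step 3: removing the lower order terms.} Add
$$
g(\theta_0+t)=-Q(t)\,\psi(10Nt).
$$
We have $\|g\|_{C^r}\le CN^r\kappa^{N/(6k)}\to0$. For large $N$ we have $n+m+n_1<N$. By \eqref{sep}, the phases $\theta_0+t+j\alpha$ with $|t|\le t_m$ and $1\le j\le n+m+n_1$ then lie outside $\supp g$. So the orbits described in Step 2 are unchanged, and $\omega$ is still a simple connection.

The phase $\theta_0'=\theta_0+t_*$ is now a connection of length $n+m+n_1$. Its defect is $D(\theta_0+t)-W(t)-Q(t)$, which vanishes to order at least $k+1$ at $t_*$. Finally, \eqref{sep} and $t_*\neq0$ give $\omega\ne\theta_0'+j\alpha$ for $0\le j\le n+m+n_1$. So $(\theta_0',\omega)$ is a $(k+1)$-pair.
\end{proof}

\begin{prop}\label{p.flat}
If $b$ is active, then a small perturbation of $b$ has an open interval $J$ of connections of the same length $n$.
\end{prop}

\begin{proof}
Lemmas \ref{l.start} and \ref{l.raise} give a connection $\theta_0$ of order at least $r+1$. Add $-D(\theta)\psi((\theta-\theta_0)/w)$, whose $C^r$ norm is $O(w)$. For small $w$, \eqref{local} shows that the new defect vanishes identically near $\theta_0$.
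\end{proof}

We shrink $J$ so that $J,J+\alpha,\dots,J+n\alpha$ are disjoint and $X$ is smooth on a neighbourhood of $\overline J\times\{0\}$. On $J$ we have $X(\theta,0)=b(\theta)$. Fix a compact non-degenerate interval $J_0\subset J$.

\subsection{Prescribing the return to the critical circle}\label{s.steer}

\begin{prop}\label{p.steer}
Let $b,J,J_0,n$ be as above. For any $\e>0$ and $A\ge1$ there is $m_0>n$ with the following property. Suppose that the sets $K_m\subset J_0$, $m\ge m_0$, which may be empty, satisfy
\begin{equation}\label{apart}
\dist(K_m,K_{m'})\ge m^{-A}\quad\text{for }m<m' .
\end{equation}
Then there is a smooth $g$ with $\|g\|_{C^r}\le\e$ such that, for the forcing $b_g$ and all $\theta\in K_m$,
$$
c_m(\theta)=0\qquad\text{and}\qquad|c_n(\theta)-P_g(\theta+n\alpha)|\le\kappa^{m-n}.
$$
\end{prop}

\begin{proof}
We may assume that $\e$ is so small that $b_g\in\CB$, with curve $P_g$, whenever $\|g\|_\infty\le\e$. Let $Y^g_m$ be the function $Y_m$ built from $P_g$.

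Choose smooth functions $0\le\psi_m\le1$, equal to $1$ on $K_m$, supported within distance $\frac13m^{-A}$ of $K_m$, and satisfying $\|\psi_m\|_{C^k}\le C_km^{Ak}$. By \eqref{apart}, $\psi_m$ vanishes on $K_{m'}$ for $m'\ne m$. If $m_0$ is large, all the supports lie in a fixed compact set $J'\subset J$. Define
$$
(\CT g)(\theta)=\sum_{m\ge m_0}\psi_m(\theta)\Bigl[X\bigl(\theta,Y^g_{m-n}(\theta+n\alpha,0)\bigr)-X(\theta,0)\Bigr].
$$

Suppose that $\CT g=g$. Then $\supp g\subset J$, so \eqref{local} applies to all $\theta\in J$. For $\theta\in K_m$ we get
$$
b_g(\theta)=X(\theta,0)+g(\theta)=X\bigl(\theta,Y^g_{m-n}(\theta+n\alpha,0)\bigr).
$$
By \eqref{X}, the forcing $b_g$ has $c_n(\theta)=P_g(\theta+n\alpha)+Y^g_{m-n}(\theta+n\alpha,0)$. Both conclusions follow from \eqref{pull} and \eqref{abs}. It remains to find a smooth fixed point of $\CT$.

Differentiate the $m$-th term $k$ times. The derivative $g^{(k)}$ appears only in
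$$
\psi_m\cdot\partial_yX\cdot DH_{m-n}\Bigl(\bigl(\tfrac{g^{(k)}}{2P_g}(\theta+j\alpha)\bigr)_{n\le j\le m},\,0\Bigr).
$$
By \eqref{abs}, this is at most $C\kappa^m\|g^{(k)}\|_\infty$, with $C$ independent of $k$. Every other term involves only lower derivatives of $g$, and contains a factor bounded by $H_{m-n}$ or one of its derivatives. Hence, for $\|g\|_\infty\le\e$,
\begin{equation}\label{tame}
\|(\CT g)^{(k)}\|_\infty\le\sum_{m\ge m_0}\kappa^m\Bigl(C\|g^{(k)}\|_\infty+m^{Ak}\,\Phi_k(\|g\|_{C^{k-1}})\Bigr).
\end{equation}
Here the $\Phi_k$ are increasing functions, $\Phi_0$ is a constant, and none of them depends on $m_0$ or on the sets $K_m$.

Choose $m_0$ so that $C\sum_{m\ge m_0}\kappa^m\le\frac12$, and so that $\|g\|_{C^r}\le\e$ implies $\|\CT g\|_{C^r}\le\e$. Put $R_k=\e$ for $k\le r$. By \eqref{tame}, we can choose $R_{r+1},R_{r+2},\dots$ successively so that $\CT$ preserves
$$
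\CK=\{g\in C^\infty(\T):\ \supp g\subset J',\ \|g^{(k)}\|_\infty\le R_k\text{ for all }k\}.
$$
This is a compact convex subset of $C^\infty(\T)$. The series defining $\CT$ converges uniformly on $\CK$ in every $C^k$ norm, so $\CT$ is continuous there. The Schauder--Tychonoff theorem gives a fixed point.
\end{proof}

\subsection{A set with separated return times}

\begin{lemma}\label{l.marker}
Assume \eqref{dc} and put $A=4\tau^2+1$. For every non-degenerate interval $J_0$ and every $m_0$, there is a compact set $K\subset J_0$ of positive measure such that:
\begin{itemize}
\item $\nu\ge m_0$ on $K$, and $\nu$ is not essentially bounded;
\item if $\theta,\theta'\in K$, $\nu(\theta)<\infty$ and $\nu(\theta')\ne\nu(\theta)$, then $\|\theta-\theta'\|\ge\nu(\theta)^{-A}$.
\end{itemize}
\end{lemma}

\begin{proof}
Constants in this proof depend only on $\alpha$. We use a standard consequence of \eqref{dc}: every interval of length $\rho$ contains a point $j\alpha$ with $1\le j\le C\rho^{-\tau}$.

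Fix a large $k_0$. For $k\ge k_0$ choose open intervals $U_k$ with
$$
(-4^{-k-1},4^{-k-1})\subset U_k\subset(-4^{-k},4^{-k}),
$$
whose endpoints have the form $j\alpha$ with $1\le j\le C4^{k\tau}$. These intervals are nested. Choose also a closed interval $J_1\subset J_0$, of length between $2^{3-k_0}$ and $2^{4-k_0}$, whose endpoints have the form $j\alpha$ with $1\le j\le C4^{k_0\tau}$. Put
$$
K=J_1\setminus\bigcup_{k\ge k_0}\ \bigcup_{j=1}^{2^k}(U_k+j\alpha).
$$

The removed set has measure at most $2^{2-k_0}$, so $|K|>0$. Since $\|\nu\alpha\|\le|J_1|$, condition \eqref{dc} gives
\begin{equation}\label{nu}
2^{k_0}\le C\nu^\tau\quad\text{on }K .
\end{equation}
So $\nu\ge m_0$ if $k_0$ is large. An orbit that visits $U_k$ avoids $K$ for the next $2^k$ steps. By ergodicity, $\nu>2^k$ on a set of positive measure.

Now let $\theta,\theta'$ be as in the statement, and write $\nu=\nu(\theta)$. Let $k_1$ be the least $k\ge k_0$ with $2^k\ge\nu$. By \eqref{nu}, $2^{k_1}\le C\nu^\tau$.

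We claim that, for $\omega\in K$ and $1\le i\le\nu$, whether $\omega+i\alpha$ belongs to $K$ is determined by which of the intervals $J_1,U_{k_0},\dots,U_{k_1}$ contain the points $\omega+l\alpha$, $0\le l\le\nu$. Indeed, suppose that $\omega+i\alpha\in U_k+j\alpha$ with $1\le j\le2^k$. If $j>i$, then $\omega\in U_k+(j-i)\alpha$, which contradicts $\omega\in K$. So $j\le i\le2^{k_1}$, and $\omega+(i-j)\alpha\in U_k$. If $k>k_1$, we may replace $k$ by $k_1$ because the intervals are nested. This proves the claim.

Since $\nu(\theta')\neq\nu$, it follows that for some $0\le l\le\nu$, the short closed arc from $\theta+l\alpha$ to $\theta'+l\alpha$ contains an endpoint $j\alpha$ of one of these intervals. Here $1\le j\le C\nu^{2\tau^2}$. With $i=j+\nu-l$ we obtain
$$
\|\theta+\nu\alpha-i\alpha\|\le\|\theta-\theta'\|,\qquad1\le i\le C\nu^{2\tau^2}.
$$
Let $k$ be the least integer with $k\ge k_0$ and $2^k\ge i$. Then $2^k\le C\nu^{2\tau^2}$, again by \eqref{nu}. The point $\theta+\nu\alpha$ belongs to $K$, so it is not in $U_k+i\alpha$. Therefore
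$$
\|\theta-\theta'\|\ge4^{-k-1}\ge c\,\nu^{-4\tau^2}\ge\nu^{-A},
$$
where the last step holds if $k_0$ is large.
\end{proof}

\subsection{Conclusion}

\begin{proof}[\textbf{Proof of Theorem B}]
Apply Proposition~\ref{p.flat} to $b_0$. Take $m_0$ from Proposition~\ref{p.steer}, with $A=4\tau^2+1$ and $\e$ as small as we like. Then take $K$ from Lemma~\ref{l.marker}. The sets $K_m=\{\theta\in K:\nu(\theta)=m\}$ satisfy \eqref{apart}, so Proposition~\ref{p.steer} gives (1). It also gives (2), because $|K_m|>0$ for infinitely many $m$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem A}]
Since $r$ is arbitrary, it suffices to show that the forcings of Theorem~B have the required attractor. Almost every phase can be written uniquely as $\theta+j\alpha$ with $\theta\in K$ and $0\le j<\nu(\theta)$. Put
$$
\varphi(\theta+j\alpha)=c_j(\theta).
$$
Then $\varphi$ vanishes on $K$, and it is invariant by (1).

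Let $\theta\in K$ be typical. Let $\nu_1,\nu_2,\dots$ be its successive return times to $K$, and put $t_i=\nu_1+\dots+\nu_i$. By the ergodic theorem $t_i/i\to1/|K|$, so $s=\sum_i2^{-i}\nu_i$ is finite. For $x\in I$ put $e_i=|f^{t_i}_\theta(x)|$. Since $c_{t_i}(\theta)=0$, we have
\begin{equation}\label{square}
|f^{t_i+j}_\theta(x)-c_{t_i+j}(\theta)|\le4^je_i^2\quad\text{for }j\ge1 .
\end{equation}
In particular $e_{i+1}\le4^{\nu_{i+1}}e_i^2$. If $|x|\le4^{-s}/e$, then induction gives $e_i\le\exp(-2^i)$ for all $i$.

For $t_i<t\le t_{i+1}$, both $|f^t_\theta(x)-\varphi(\theta+t\alpha)|$ and $|Df^t_\theta(x)|$ are at most $4^te_i$, and $t=O(i)$. This proves the second property in Definition~\ref{d.sna} for almost every $\theta\in K$. It extends to almost every $\theta\in\T$ by iterating until the first visit to $K$.

Suppose that $\varphi$ agrees almost everywhere with a continuous function on some open interval. By invariance the same holds on all forward images of that interval, and these cover $\T$. So we may take $\varphi$ to be continuous and invariant everywhere. By (2) and compactness, $\varphi=P$ at some point. By invariance and minimality, $\varphi=P$ everywhere. This is impossible, since $\varphi$ vanishes almost everywhere on $K$.
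\end{proof}

\appendix

\section{Viana's example and arbitrary frequencies}\label{s.app}

\begin{proof}[Proof of Corollary~\ref{c.viana}]
Let $p$ be the positive fixed point of the unforced map, and put $a_1=a$, $a_2=a-a^2$, $a_3=a-a_2^2$. The condition on $a$ is $a_3+p=0$. The quantity $a_3+p$ changes sign on $[1.89,1.9]$, so such a parameter exists.

For $b=a+\e h$, any zero of $\Psi=c_3+P(\cdot+3\alpha)$ satisfies $c_4(\theta)=P(\theta+4\alpha)$. Uniformly in $\theta$ we have $\Psi=\e\Psi_1+O(\e^2)$, where
$$
\widehat\Psi_1(k)=\Bigl(4a_1a_2-2a_2u+u^2+\frac{u^3}{u+2p}\Bigr)\widehat h(k),\qquad u=e^{2\pi ik\alpha}.
$$
The first term in the bracket has modulus greater than $12$, and the other three together have modulus less than $6$. So $\Psi_1$ is non-zero and has zero mean. Thus $\Psi$ changes sign for small $\e>0$, and this persists for nearby forcings. Now apply Theorem~A.
\end{proof}

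For this parameter, the points $a_2<-p<0<p<a$ define a Markov partition with a primitive transition matrix. The map has no wandering intervals and no attracting cycles \cite{MS}, so it is topologically exact on $[a_2,a]$.

We turn to Theorem~C. For general $\alpha$, we replace the infinite sequence of returns in Theorem~B by a long finite one.

\begin{defi}
Let $\ell\ge1$ be an integer. We say that $b$ has an \emph{$\ell$-trap} if there are a compact set $\Theta\subset\T$, a number $0<\zeta<1/\ell$, and positive integers $S,L$ with $\zeta L\ge\ell S4^S$, such that:
\begin{itemize}
\item[(T1)] $|f^j_\theta(x)-c_j(\theta)|<1/\ell$ for $\theta\in\Theta$, $|x|\le\zeta$ and $0\le j\le L$;
\item[(T2)] for all $\theta$ outside a set of measure at most $1/\ell$, there are both an even and an odd $t\in[\ell,S]$ with $\theta+t\alpha\in\Theta$.
\end{itemize}
\end{defi}

\begin{lemma}\label{l.trap}
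The forcings with an $\ell$-trap form an open and dense subset of $\CA$.
\end{lemma}

\begin{proof}
Openness is clear. For density, apply Proposition~\ref{p.flat} and write $J_0=[\theta_0-2w,\theta_0+2w]$. The rotation by $2\alpha$ is minimal. So there is $S$ such that every orbit visits $J_0$ at an even time and at an odd time in $[\ell,S]$.

For large $m$, choose $m_\pm\in[m,2m]$ with $\pm m_\pm\alpha\in(w/2,w)$ modulo $1$. Apply Proposition~\ref{p.steer} with $A=4$ to the two sets
$$
K_{m_+}=[\theta_0-2w,\ \theta_0-m^{-4}],\qquad K_{m_-}=[\theta_0+m^{-4},\ \theta_0+2w].
$$
Note that $K_{m_\pm}+m_\pm\alpha\subset J_0$. Put
$$
\Theta=\{\theta\in J_0:\ \|\theta+j\alpha-\theta_0\|\ge m^{-4}\text{ for }0\le j\le2m^3\}.
$$
Then $|J_0\setminus\Theta|\le6/m$, so (T2) holds for large $m$.

For $\theta\in\Theta$, the critical orbit is at $0$ at times $0=t_0<t_1<\dots<t_{m^2}$, with gaps at most $2m$. Take $\zeta=4^{-4m}$ and $L=2^{m^2}$. Let $|x|\le\zeta$ and $e_i=|f^{t_i}_\theta(x)|$. As in \eqref{square}, $4^{2m}e_{i+1}\le(4^{2m}e_i)^2$, and so $4^{2m}e_i\le4^{-2m2^i}$. By \eqref{square} again, the two orbits stay within $4^{-2m}$ of each other up to time $t_{m^2}+L$. This gives (T1) for large $m$. Finally, $\zeta L\to\infty$ while $S$ is fixed.
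\end{proof}

Let $\CR$ be the residual set of $b\in\CA$ that have an $\ell$-trap for every $\ell$.

A \emph{lap} of $f^n_\theta$ is a maximal subinterval of $I$ on which it is monotone. If $x$ lies in the lap $T$, let $r_n(\theta,x)$ be the distance from $f^n_\theta(x)$ to the boundary of $f^n_\theta(T)$. The map $f^n_\theta$ has negative Schwarzian derivative. So, by the Koebe principle \cite[Chapter IV]{MS}, its distortion on $\{x\in T:r_n\ge\delta\}$ is bounded by a constant depending only on $\delta$. For $\delta>0$ put
$$
E_n(\delta)=\bigl\{(\theta,x):\ r_n(\theta,x)\ge\delta,\ \dist(f^n_\theta(x),Z_{\theta+n\alpha})<\delta/4\bigr\}.
$$

\begin{lemma}\label{l.freq}
If $b\in\CR$ and $\delta>0$, then $\frac1N\sum_{n<N}\Leb E_n(\delta)\to0$.
\end{lemma}

\begin{proof}
Divide $I$ into finitely many closed intervals $U$ of length at most $\delta/4$. Call a phase $\omega$ \emph{$\ell$-good} if, for each $U$ that meets $Z_\omega$, we have $0\in f^t_\omega(U)$ for all $t\ge\ell$ of some parity.

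If $U$ meets $Z_\omega$, then some $f^j_\omega(U)$ is a non-degenerate interval containing $P(\omega+j\alpha)$. By Lemma~\ref{l.pull}, it contains $P(\omega+j\alpha)+Y_m(\omega+j\alpha,0)$ for all large $m$ of one parity. So every phase is $\ell$-good for large $\ell$. The phases that are not $\ell$-good form a Borel set, whose measure $\eta_\ell$ therefore tends to zero.

Take an $\ell$-trap with $\ell>8/\delta$. Let $E'_n$ be the set of $(\theta,x)$ such that $r_n\ge\delta/4$ and, for some $0\le t\le S$,
$$
\theta+(n+t)\alpha\in\Theta,\qquad|f^{n+t}_\theta(x)|\le\zeta .
$$

Suppose that $\omega=\theta+n\alpha$ is $\ell$-good and satisfies (T2). Let $T$ be a lap of $f^n_\theta$ containing a point $x$ with $(\theta,x)\in E_n(\delta)$, and put $T'=T\cap\{r_n\ge\delta/4\}$. There are $t\le S$, and $y$ within $\delta/2$ of $f^n_\theta(x)$, such that $\omega+t\alpha\in\Theta$ and $f^t_\omega(y)=0$. The $\zeta4^{-S}$-neighbourhood of $y$ lies in $f^n_\theta(T')$, and $f^t_\omega$ maps it into $[-\zeta,\zeta]$. By the Koebe principle, $E'_n$ occupies a fraction at least $c_\delta\zeta4^{-S}$ of $T'$. Summing over laps and integrating in $\theta$, we get
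\begin{equation}\label{compare}
\Leb E_n(\delta)\le C_\delta4^S\zeta^{-1}\Leb E'_n+4(\eta_\ell+1/\ell).
\end{equation}

Now let $(\theta,x)\in E'_n$, with $t$ as in the definition, and let $n+S<n'\le n+L$. Let $T$ be the lap of $f^{n'}_\theta$ containing $x$. The interval $f^{n+t}_\theta(T)$ meets $[-\zeta,\zeta]$ and does not have $0$ in its interior, so one of its endpoints lies in $[-\zeta,\zeta]$. By (T1), $r_{n'}(\theta,x)\le2/\ell<\delta/4$. Hence $(\theta,x)\notin E'_{n'}$.

So among any $L$ consecutive sets $E'_n$, a point belongs to at most $S+1$. This gives $\sum_{n<N}\Leb E_n'\le4(S+1)(N/L+1)$. Together with \eqref{compare} and $\zeta L\ge\ell S4^S$, it shows that the upper limit of the averages in the statement is at most $C_\delta/\ell+4\eta_\ell$. Let $\ell\to\infty$.
\end{proof}

It remains to see that a positive exponent forces $r_n$ to be large with positive frequency. This principle goes back to Keller \cite{K1}, and its version for skew products is in \cite{AS}. We prove the form that we need.

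\begin{proof}[\textbf{Proof of Theorem C}]
Fix $\chi>0$ and an integer $M\ge3/\chi$. Let $\Gamma_\delta$ be the set of phases $\omega$ for which $f^M_\omega$ has two distinct critical points within distance $\delta$. Then $|\Gamma_\delta|\to0$ as $\delta\to0$.

Let $b\in\CR$, and let $\Lambda\subset\T\times I$ be a Borel set with
\begin{equation}\label{Lambda}
\Lambda\cap\{r_n\ge\delta\}\subset E_n(\delta)\quad\text{for all }n .
\end{equation}
We claim that
\begin{equation}\label{claim}
\Leb\{(\theta,x)\in\Lambda:\ \lambda(\theta,x)>\chi\}\le4M|\Gamma_\delta| .
\end{equation}

Call $i\in\{0,\dots,q-1\}$ \emph{free} for $(\theta,x)$ if $r_{iM}(\theta,x)\ge\delta$ or $\theta+iM\alpha\in\Gamma_\delta$. Fix $\theta$, and suppose that we know the lap $T$ of $f^{iM}_\theta$ containing $x$. There are at most $2^M$ possibilities for the lap of $f^{(i+1)M}_\theta$ containing $x$. If $i$ is not free, there are at most $4$. Indeed, $f^{iM}_\theta(x)$ is then within $\delta$ of an endpoint of $f^{iM}_\theta(T)$, and each of the two end intervals of length $\delta$ contains at most one critical point of $f^M_{\theta+iM\alpha}$.

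There are at most $2^q$ choices for the set of free indices. Hence the points with at most $q/M$ free indices lie in at most $2^q\cdot4^q\cdot2^q=16^q$ laps of $f^{qM}_\theta$. On each lap $\int|Df^{qM}_\theta|\le4$. So those among these points for which $|Df^{qM}_\theta|\ge e^{\chi qM}$ have measure at most $4(16e^{-3})^q$, which tends to zero.

By Markov's inequality and \eqref{Lambda}, the points of $\Lambda$ with more than $q/M$ free indices have measure at most
$$
\frac Mq\sum_{i<q}\Leb E_{iM}(\delta)+4M|\Gamma_\delta| .
$$
The first term tends to zero by Lemma~\ref{l.freq}. If $\lambda(\theta,x)>\chi$, then $|Df^{qM}_\theta(x)|\ge e^{\chi qM}$ for all large $q$. So Fatou's lemma gives \eqref{claim}.

\smallskip
(1) The set $\CJ$ is forward invariant, so $\Lambda=\CJ$ satisfies \eqref{Lambda} for every $\delta$. Let $\delta\to0$ in \eqref{claim}, and then let $\chi\to0$.

\smallskip
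(2) By exactness, $0$ is not periodic for the unforced map. So there is $\delta>0$ such that, for all $b$ uniformly close to $a$,
\begin{equation}\label{noreturn}
|c_j(\omega)|>4^M\delta\quad\text{for all }\omega\in\T\text{ and }1\le j\le M .
\end{equation}
Suppose that an interval $V\subset I$ of length at most $\delta$ contains two critical points of $f^M_\omega$. Let $j$ be the first time with $0\in f^j_\omega(V)$. Then $f^j_\omega$ is injective on $V$, so $0\in f^{j'}_\omega(V)$ for some $j<j'<M$. This gives $|c_{j'-j}(\omega+j\alpha)|\le4^M\delta$, contrary to \eqref{noreturn}. Hence $\Gamma_\delta=\varnothing$.

Under the unforced map, every point in a neighbourhood of $[-a,a]$ eventually enters $[a-a^2,a]$. By exactness, every interval in this neighbourhood has an iterate containing the positive fixed point in its interior. For a finite family of intervals, this property persists under uniformly small changes of $b$. So, for $b$ close to $a$ and every $\omega$, each subinterval of $I$ of length $\delta/8$ meets $Z_\omega$. Thus $\Lambda=\T\times I$ satisfies \eqref{Lambda}, and \eqref{claim} completes the proof.
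\end{proof}

\end{document}
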